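\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newcommand{\ba}{{\bf a}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Leb}{\mathcal L^{D\mathcal A}}

\begin{document}

\title[Code tree fractals beyond the pressure formula]
{Random affine code tree fractals beyond the pressure formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure Hausdorff dimension of strongly irreducible random
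affine code tree fractals with independent blocks when the distance between
neck levels has infinite mean. It is given by an integral test for one block
and may differ from the zero of the pressure. When the distance has finite
variance, we refine the pressure formula by finding the critical gauge on the
scale of the iterated logarithm.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By the theorem of Falconer \cite{F}, in the form given to it by Solomyak
\cite{S}, the dimension of a self-affine set whose linear parts have norms below
$\frac12$ is determined, for almost all translations, by the zero of the
singular value pressure. In a code tree fractal the function system may change
from one vertex of the construction to another. J\"arvenp\"a\"a,
J\"arvenp\"a\"a, K\"aenm\"aki, Koivusalo, Stenflo and Suomala \cite{JJKKSS}
studied random code trees with neck levels $N_1<N_2<\cdots$, at which all
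subtrees coincide. Their main result \cite[Theorem 5.1]{JJKKSS} is the pressure
formula in the plane, assuming that the blocks between necks are independent,
that the maps of a block are non-parallel with positive probability, and that
$N_1$ has slightly more than a finite mean. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Li
and Stenflo \cite{JJLS} treated all ambient dimensions under a Falconer--Sloan
condition. Finally, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Wu and Wu \cite{JJWW}
proved the formula for every ergodic law with $\E N_1<\infty$.

In this paper we return to independent blocks and remove the moment assumption
altogether. If $\E N_1=\infty$, a single block is infinitely often much longer
than everything before it, and the pressure ceases to be the relevant quantity.
Let $e^{-Y_s}$ be the least sum of the singular value function $\Phi^s$ over a
cut of the first block. We prove that, in $\R^D$ and under strong
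irreducibility, the Hausdorff dimension is almost surely and for almost all
translations equal to
\[
\beta_0=\sup\{s\in[0,D]\mid \E\,U(Y_s)<\infty\},\qquad\text{where }
U(y)=\frac{y}{\E\min\{N_1,y\}}.
\]
Together with \cite{JJWW}, this gives the dimension of such systems for every
distribution of $N_1$. For each distribution with infinite mean we give two
examples. In the first, the pressure exists and has a positive zero, but the
dimension is $0$. The second shows that strong irreducibility cannot be omitted,
or replaced by the non-parallelism of \cite{JJKKSS}. Independence cannot be
omitted either. Thus the two kinds of hypotheses that were shown in \cite{JJWW}
to be superfluous become essential once the mean is infinite.

We also sharpen the conclusion of \cite[Theorem 5.1]{JJKKSS} when
$\E N_1^2<\infty$, as is the case for the $V$-variable fractals of Barnsley,
Hutchinson and Stenflo \cite{BHS}. Let $\alpha_0\in(0,D]$ be the zero of the
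pressure. Under non-parallelism, or its analogue in $\R^D$, we find the exact
value of $\gamma$ at which the Hausdorff measure with gauge
\[
r^{\alpha_0}\exp\Bigl(\gamma\sqrt{2\log\tfrac1r\,\log\log\log\tfrac1r}\Bigr)
\]
jumps from zero to infinity, and we characterize when this value is positive.
Gauges of this type were studied for self-similar code trees by Troscheit
\cite{T}.

The integral test comes from the work of Kesten \cite{K} and Erickson \cite{Er}
on random walks without a mean. Our main task is to control cancellation in
matrix products whose factors have no moments, also at the levels inside a long
block. That cancellation is of lower order for heavy-tailed matrices has been
used by P\'eneau \cite{Pe} to prove limit theorems. Our argument rests instead
on an estimate of Guivarc'h, in the form given by Benoist and Quint \cite{BQ2}.
The dyadic decomposition in the last section follows an idea of Mathieu and
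Sisto \cite{MS} and of Choi \cite{C}.

Section~\ref{preli} contains the definitions, and section~\ref{det} the
statements about a fixed code tree. In section~\ref{random} we show that the
singular value function is asymptotically multiplicative over blocks when
$\E N_1=\infty$ (Proposition~\ref{nocancel}). The dimension formula
(Theorem~\ref{main}) and the examples are in section~\ref{dimension}, and the
critical gauge (Theorem~\ref{gauge}) is found in section~\ref{measures}.

\section{Preliminaries}\label{preli}

We use the setting of \cite{JJKKSS}. For each $\lambda$ in a measurable space
$\Lambda$, let $F^\lambda$ be a system of affine maps
$x\mapsto T_i^\lambda x+a_i^\lambda$, $i=1,\dots,M_\lambda$, of $\R^D$,
depending measurably on $\lambda$. We assume that $1\le M_\lambda\le M$ and that
all singular values of all $T_i^\lambda$ lie in
$[\underline\sigma,\overline\sigma]\subset(0,1)$. The pairs $(\lambda,i)$ are
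divided into $\mathcal A<\infty$ classes, and different maps of one system
belong to different classes. The vector $a_i^\lambda$ depends only on the class,
so the translations form a parameter $\ba\in\R^{D\mathcal A}$.

A code tree $\omega$ is a tree of finite words, rooted at the empty word, in
which each word $w$ has a label $\lambda=\omega(w)$ and the children
$w1,\dots,wM_\lambda$. The edge from $w$ to $wi$ carries the $i$th map of
$F^\lambda$. Let $f_w$ be the composition of the maps on the way from the root
to $w$, and let $T_w$ be its linear part. We write $\Sigma^\omega$ for the set
of infinite paths, $\bi_l$ for the first $l$ letters of a path $\bi$, and $[w]$
for the set of paths through $w$. The code tree fractal is
$A_\ba^\omega=Z_\ba(\Sigma^\omega)$, where $Z_\ba(\bi)=\lim_lf_{\bi_l}(0)$.

Let $\sigma_1\ge\dots\ge\sigma_D$ be the singular values of an invertible matrix
$T$. Put $\Phi^0=1$ and
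\[
\Phi^s(T)=\sigma_1\cdots\sigma_{m-1}\sigma_m^{s-m+1}\qquad
\text{for }m-1<s\le m\le D,\ m\in\mathbb N.
\]
This function is submultiplicative, $\Phi^m(T)$ is the norm of $T$ on
$\wedge^m\R^D$, and $\log\Phi^s(T)$ is affine in $s$ between consecutive
integers. Set $b=D\log(1/\underline\sigma)$. If $T$ is a product of $k$ of the
matrices $T_i^\lambda$, then for all invertible $Q$
\begin{equation}\label{basic}
e^{-bk}\Phi^s(Q)\le\Phi^s(QT)\le\Phi^s(Q),
\end{equation}
and the same holds for $TQ$. The pressure is
\[
p(s)=\lim_{k\to\infty}\frac1k\log S(k,s),\qquad
S(k,s)=\sum_{|w|=k}\Phi^s(T_w),
\]
whenever the limit exists.

A \emph{block} $B$ of length $L\ge1$ is a code tree truncated at level $L$. Its
words of length $L$ form the set $\partial B$. Throughout the paper,
$B_1,B_2,\dots$ are independent and identically distributed blocks with lengths
$L_1,L_2,\dots$, and $N_n=L_1+\dots+L_n$, $N_0=0$. The random code tree $\omega$
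starts with $B_1$ and has a copy of $B_{n+1}$ attached to every word of length
$N_n$. For a word $w$ of a block, or of several consecutive blocks, $T_w$ is the
product along $w$ only.

If $\E N_1<\infty$, the pressure exists almost surely and is non-random and
strictly decreasing \cite[Theorem 4.3]{JJKKSS}. We then put
$\alpha_0=\sup\{s\in[0,D]\mid p(s)\ge0\}$. The letters $C$ and $c$ stand for
positive constants which may change from line to line.

\section{Deterministic code trees}\label{det}

Let $\mathcal M^s$ be the limit, as $l\to\infty$, of the infimum of
$\sum_w\Phi^s(T_w)$ over all covers of $\Sigma^\omega$ by cylinders $[w]$ with
$|w|\ge l$. Set $d^\omega=\sup\{s\in[0,D]\mid\mathcal M^s>0\}$. The following is
\cite[Theorem 3.2]{JJKKSS}, together with the upper bound in its proof.

\begin{theorem}\label{known}
For every $\omega$ and $\ba$ we have $\dimH(A_\ba^\omega)\le d^\omega$. If
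$\overline\sigma<\frac12$, equality holds for $\Leb$-almost all $\ba$.
\end{theorem}

A \emph{cut} of a block $B$ is a set of words of $B$ containing a prefix of
every word in $\partial B$. Define
\[
Y_s(B)=-\log\min\Bigl\{\sum_{w\in J}\Phi^s(T_w)\Bigm| J\text{ is a cut of }B\Bigr\}.
\]
The root alone is a cut, so $0\le Y_s(B)\le bL$. Moreover, $Y_s(B)$ is
non-decreasing in $s$.

\begin{lemma}\label{flow}
There is a probability measure $\nu_B$ on $\partial B$, depending measurably on
$B$ and charging every point, such that $\nu_B[w]\le2e^{Y_s(B)}\Phi^s(T_w)$ for
all words $w$ of $B$.
\end{lemma}

\begin{proof}
Put $\phi(w)=\Phi^s(T_w)$ on $\partial B$, and
$\phi(w)=\min\{\Phi^s(T_w),\sum_i\phi(wi)\}$ for shorter words. Then
$\phi(\emptyset)=e^{-Y_s(B)}$. Start with unit mass at the root and divide the
mass of each $w$ among its children in proportion to $\phi(wi)$. The resulting
measure $\nu'$ satisfies $\nu'[w]\le e^{Y_s(B)}\phi(w)$. Mix $\nu'$ with the
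uniform measure on $\partial B$, giving the latter the weight $e^{-bL}$. Since
$e^{-bL}\le\Phi^s(T_w)$, the claim follows.
\end{proof}

For section~\ref{measures} we need a version of the lower bound in
Theorem~\ref{known} with a gauge. Let $\psi(t)=\sqrt{2t\log\log(t+e^e)}$ for
$t\ge0$ and $\psi(t)=0$ for $t<0$, and put
\[
h_{s,\gamma}(r)=r^s\exp\bigl(\gamma\psi(\log(1/r))\bigr).
\]
When $s\in(m-1,m]$ is fixed, we write $t(w)=-\log\sigma_m(T_w)$.

\begin{proposition}\label{energy}
Let $\overline\sigma<\frac12$, $0<s\le D$ and $0\le\gamma<\gamma'$. Suppose that
$\mu$ is a probability measure on $\Sigma^\omega$ such that, for $\mu$-almost
every $\bi$ and all large $l$,
\begin{equation}\label{frostman}
\mu[\bi_l]\le\Phi^s(T_{\bi_l})\,e^{\gamma\psi(t(\bi_l))}.
\end{equation}
Then $\mathcal H^{h_{s,\gamma'}}(A_\ba^\omega)=\infty$ for $\Leb$-almost all
$\ba$.
\end{proposition}

\begin{proof}
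After restricting $\mu$ to a set of positive measure, we have
$\mu[w]\le C\Phi^s(T_w)e^{\gamma\psi(t(w))}$ for all $w$. Put $\delta=s-m+1>0$.
Since $\Phi^s(T_w)=\Phi^{m-1}(T_w)e^{-\delta t(w)}$ and $t(w)\ge|w|\log2$, the
measure has no atoms.

Let $\ba$ range over a fixed ball, and let $w$ be the longest common prefix of
$\bi\ne\bj$. The edges of $\bi$ and $\bj$ leaving $w$ belong to different
classes. Adding $y$ to the translation of the first class and $-y$ to that of
the second changes $z=Z_\ba(\bi)-Z_\ba(\bj)$ by $T_wQy$, where
$\|Q-2\Id\|\le2\overline\sigma/(1-\overline\sigma)<2$. Hence the distribution of
$T_w^{-1}z$ has uniformly bounded density and support, and
\[
\Leb\{\ba\mid|z|\le r\}\le C\prod_{i=1}^D\min\Bigl\{1,\frac r{\sigma_i(T_w)}\Bigr\}
\le\frac{Cr^q}{\Phi^q(T_w)}\qquad(0\le q\le D).
\]
Use this for $r=e^{-j}$, with $q=m-1$ if $j\le t(w)$ and with $q=s$ otherwise.
For any $\gamma''\in(\gamma,\gamma')$ we obtain
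\[
\int\frac{d\ba}{h_{s,\gamma'}(|z|)}
\le\frac C{\Phi^s(T_w)}\sum_{j\ge0}e^{-\delta(t(w)-j)^+-\gamma'\psi(j)}
\le\frac{Ce^{-\gamma''\psi(t(w))}}{\Phi^s(T_w)},
\]
where the sum is estimated by splitting it at $j=(1-\varepsilon)t(w)$ for a
small $\varepsilon$. Therefore the integral over $\ba$ of the
$h_{s,\gamma'}$-energy of $Z_\ba\mu$ is at most
\[
C\sum_w\mu[w]e^{-(\gamma''-\gamma)\psi(t(w))}
\le C\sum_{l\ge0}e^{-(\gamma''-\gamma)\psi(l\log2)}<\infty.
\]
Thus $\mathcal H^{h_{s,\gamma'}}(A_\ba^\omega)>0$ for almost all $\ba$. This
also holds with $\gamma''$ in place of $\gamma'$, so the measure is infinite.
\end{proof}

\section{Random code trees with long blocks}\label{random}

In this section $\E N_1=\infty$. In particular, $n=o(N_n)$ almost surely. Put
\[
\vartheta(y)=\E\min\{N_1,y\},\qquad U(y)=y/\vartheta(y),\qquad U(0)=1.
\]
Both functions are continuous and non-decreasing and tend to infinity. We have
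$U(Ky)\le KU(y)$ for $K\ge1$. For $y>0$,
\begin{equation}\label{renewal}
P(N_\ell>y)\le\frac\ell{U(y)}\qquad\text{and}\qquad
U(y)\le\sum_{n\ge0}P(N_n<y)\le2U(y).
\end{equation}
These follow by applying Markov's inequality and Wald's identity to the
truncated lengths $\min\{L_i,y\}$.

We use the following theorem of Erickson \cite{Er}. Suppose that $X$ is a random
variable with $\E X^+=\infty$ and
\[
\int_{(0,\infty)}\frac{y}{\E\min\{X^+,y\}}\,P(X^-\in dy)<\infty.
\]
Then the random walk with steps distributed as $X$ tends to $+\infty$ almost
surely. The next lemma is a variant of the dichotomy in \cite{Er,K}.

\begin{lemma}\label{dichotomy}
Let $Y\ge0$ be a measurable function of a block.

{\rm(a)} If $\E\,U(Y)<\infty$, then $\sum_{i\le n+1}Y(B_i)=o(N_n)$ almost surely.

{\rm(b)} If $\E\,U(Y)=\infty$, then $\limsup_nY(B_{n+1})/N_n=\infty$ almost
surely.

{\rm(c)} $\E\,U(N_1)=\infty$.
\end{lemma}

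\begin{proof}
(a) Let $0<\varepsilon<1$. Since $\min\{Y,y\}/\vartheta(y)\le U(Y)$, dominated
convergence gives $\E\min\{Y,y\}=o(\vartheta(y))$ as $y\to\infty$. For
$X=\varepsilon L_1-Y(B_1)$ and large $y$ we thus have
\[
\E\min\{X^+,y\}\ge\varepsilon\vartheta(y)-\E\min\{Y,y\}
\ge\varepsilon\vartheta(y)/2.
\]
As $X^-\le Y(B_1)$, Erickson's theorem shows that
$\sum_{i\le n}Y(B_i)\le\varepsilon N_n$ for large $n$. By \eqref{renewal},
$\sum_nP(Y(B_{n+1})>\varepsilon N_n)\le2\E\,U(Y)/\varepsilon$, so also
$Y(B_{n+1})\le\varepsilon N_n$ for large $n$.

(b) Let $K\ge1$ and $E_n=\{Y(B_{n+1})>KN_n\}$. By \eqref{renewal},
$\sum_nP(E_n)=\infty$. For $n<n'$, the event $E_{n'}$ implies
$Y(B_{n'+1})>K(N_{n'}-N_{n+1})$, and so
$P(E_n\cap E_{n'})\le P(E_n)P(E_{n'-n-1})$. By the Kochen--Stone lemma,
infinitely many $E_n$ occur with positive probability. By the Hewitt--Savage
law, this probability is one.

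(c) Otherwise (a) would give $N_n=o(N_n)$.
\end{proof}

\begin{definition}\label{SI}
The blocks are \emph{strongly irreducible} if, for $1\le m\le D-1$, no finite
union of proper non-zero subspaces of $\wedge^m\R^D$ is almost surely preserved
by all $T_w$ with $w\in\partial B_1$. They are \emph{conformal} if these
matrices are almost surely similarities for a fixed inner product.
\end{definition}

Fix a measurable assignment $B\mapsto\nu_B$ of probability measures charging
every point of $\partial B$. Given the blocks, choose words
$u_n\in\partial B_n$ independently with laws $\nu_{B_n}$. The pairs $(B_n,u_n)$
are then independent and identically distributed. Put $g_n=T_{u_n}$ and
$G_n=g_1\cdots g_n$, and let $g_{n,k}$ be the product along the first $k$
letters of $u_n$. We measure cancellation by
\[
\kappa(Q,Q')=\max_{m=0,\dots,D}\log\frac{\Phi^m(Q)\Phi^m(Q')}{\Phi^m(QQ')}\ge0.
\]
Then $\Phi^s(QQ')\ge e^{-\kappa(Q,Q')}\Phi^s(Q)\Phi^s(Q')$ for all $s\in[0,D]$.
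For $T$ as in \eqref{basic},
\begin{equation}\label{lip}
\kappa(Q,T)\le bk,\qquad\kappa(T,Q)\le bk,\qquad
|\kappa(Q,Q'T)-\kappa(Q,Q')|\le bk.
\end{equation}

\begin{proposition}\label{nocancel}
If the blocks are strongly irreducible or conformal, then almost surely
\[
\sum_{i\le n}\kappa(G_{i-1},g_i)=o(N_n)\qquad\text{and}\qquad
\max_{0\le k\le L_{n+1}}\frac{\kappa(G_n,g_{n+1,k})}{N_n+k}\to0.
\]
\end{proposition}

For conformal blocks $\kappa(G_n,\cdot)$ is uniformly bounded, and the claim
follows from $n=o(N_n)$. For the rest of the section we assume strong
irreducibility.

Let $\eta_n$ be the law of $g_1$ conditioned on $L_1\le n$, for $n$ large enough.
Its support is a compact set of invertible contractions. Let $\Gamma_n$ be the
semigroup generated by this support, and let $\Gamma=\bigcup_n\Gamma_n$. Since
$\nu_B$ charges every point, $\Gamma$ acts strongly irreducibly on each
$\wedge^m\R^D$. Recall that an irreducible semigroup is \emph{proximal} if it
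contains an element whose eigenvalue of largest modulus is unique and simple.
We need two known facts.

\begin{itemize}
\item[(F1)] If $\Gamma$ acts strongly irreducibly on a real vector space $W$,
there are $r\ge1$ and an equivariant surjection $\pi\colon\wedge^rW\to W'$ such
that $\Gamma$ is strongly irreducible and proximal on $W'$, and
$\|g\|_{W'}\ge c\|g\|_W^r$ for $g\in\Gamma$. This is \cite[Lemma 4.13]{BQ1}. The
subquotient constructed there is a quotient because $\wedge^rW$ is semisimple.
\item[(F2)] Let $h$ be a product of $k$ independent elements of $GL(W')$ with a
common compactly supported law, whose support generates a strongly irreducible
proximal semigroup. Then $P(|\langle hx,y\rangle|<e^{-k}|hx|)\le Ce^{-ck}$,
uniformly in unit vectors $x$ and $y$. See \cite[Lemma 14.11]{BQ2}.
\end{itemize}

\begin{lemma}\label{bridge}
There are $C_1\ge b$ and $c>0$ such that, for all $Q\in\Gamma\cup\{\Id\}$, all
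invertible $Q'$ and all $\ell\ge1$,
\[
P\bigl(\kappa(Qg_1\cdots g_\ell,Q')>C_1N_\ell\bigr)\le C_1\ell^{-c}.
\]
\end{lemma}

\begin{proof}
Fix $1\le m\le D-1$ and apply (F1) to $W=\wedge^m\R^D$. We first check that
$\Gamma_n$ is strongly irreducible and proximal on $W'$ for large $n$. Consider
the Zariski closures in $GL(W')$ of the groups generated by the $\Gamma_n$.
Their identity components increase, so they are eventually equal to one group
$H$, which is normalized by $\Gamma$. By Clifford's theorem, $W'$ is a
semisimple $H$-module whose isotypic components are permuted by $\Gamma$. By
strong irreducibility there is only one component. The group $H$ contains a
power of a proximal element, and this power has a simple eigenvalue. Hence $H$
is irreducible on $W'$, which gives the assertion. Fix $n_0$ such that it holds
for $\Gamma_{n_0}$ and all $m$.

Let $h$ be a product of $k$ independent matrices with law $\eta_{n_0}$. We claim
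that, with probability at least $1-Ce^{-ck}$,
\begin{equation}\label{short}
\Phi^m(QhQ')\ge e^{-Ck}\Phi^m(Q)\Phi^m(Q')\qquad\text{for }m=0,\dots,D.
\end{equation}
The cases $m=0$ and $m=D$ are clear. Otherwise, choose a unit vector $v\in W$ in
the direction of a longest axis of the image of the unit ball under $Q'$, so
that $\|QhQ'\|_W\ge|Qhv|\,\|Q'\|_W$. The vectors $v'$ with
$\pi(v'\wedge\cdot)=0$ form a proper invariant subspace of $W$, which must be
zero. By compactness, there is a unit vector $z\in\wedge^{r-1}W$ for which
$x=\pi(v\wedge z)$ satisfies $|x|\ge c$. For a unit vector $y\in W'$ depending
only on $Q$, we have
\[
c\|Q\|_W^r\,|\langle hx,y\rangle|\le|Qhx|\le C|Qhv|\,\|Q\|_W^{r-1}.
\]
Since $|hx|\ge e^{-Ck}$, (F2) gives \eqref{short}.

Call a block short if its length is at most $n_0$, and let $q>0$ be the
probability of this. Let $\ell$ be large and $k=\lceil\theta\log\ell\rceil$,
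where $\theta>0$ satisfies $q^\theta\ge e^{-1/2}$. Among the first $\ell$ blocks
take $\lfloor\ell/k\rfloor$ disjoint runs of $k$ consecutive blocks. The
probability that no run consists of short blocks is at most
$\exp(-q\ell^{-1/2}\lfloor\ell/k\rfloor)\le C/\ell$. Condition on which blocks
are short, and on all pairs $(B_i,u_i)$ outside the first short run. Then
$g_1\cdots g_\ell=g'hg''$, where $g'$ and $g''$ are fixed and $h$ is as above.
By \eqref{short} for $Qg'$ and $g''Q'$, and by \eqref{basic},
\[
\Phi^m(Qg'hg''Q')\ge e^{-Ck-bN_\ell}\,\Phi^m(Qg'hg'')\,\Phi^m(Q')
\]
for all $m$, with probability at least $1-C\ell^{-c}$. Finally,
$k\le\ell\le N_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nocancel}]
Choose $y_j$ with $U(y_j)=2^j$, and put $\vartheta_j=\vartheta(y_j)=2^{-j}y_j$
and $\ell_j=\lceil2^{j/2}\rceil$. By Lemma~\ref{bridge} and \eqref{renewal},
there is $c_1>0$ such that, for $Q$ and $Q'$ as in that lemma,
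\begin{equation}\label{tail}
P\bigl(N_{\ell_j}>y_j\text{ or }\kappa(Qg_1\cdots g_{\ell_j},Q')>C_1y_j\bigr)
\le C2^{-c_1j}.
\end{equation}
Fix $\varepsilon>0$ with $(1-\varepsilon)(1+c_1)>1$, and let
$j(n)=\lfloor(1-\varepsilon)\log_2n\rfloor$. Then
\begin{equation}\label{summable}
\sum_n2^{-(1+c_1)j(n)}<\infty.
\end{equation}
The variables $\min\{L_i,y_{j(n)}\}/y_{j(n)}$, $i\le n$, take values in $[0,1]$,
and their sum has mean $n2^{-j(n)}\ge n^\varepsilon$. By Chernoff's inequality
and the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{envelope}
N_n\ge\tfrac12n\vartheta_{j(n)}\ge\tfrac12n^\varepsilon y_{j(n)}.
\end{equation}

\emph{Complete blocks.} Put $\zeta_i=\kappa(G_{i-1},g_i)/C_1$. By \eqref{lip},
$\zeta_i\le\min\{L_i,N_{i-1}\}$. Let $\mathcal F_i$ be generated by the first
$i$ pairs $(B,u)$, and let it be trivial for $i\le0$. By \eqref{tail},
\[
P(\zeta_i>y_j\mid\mathcal F_{i-1-\ell_j},B_i,u_i)\le C2^{-c_1j};
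\]
for $i\le\ell_j$ this follows from $\zeta_i\le N_{i-1}$. Since $\zeta_i\le L_i$,
we get $P(\zeta_i>y_j)\le C2^{-(1+c_1)j}$. So by \eqref{summable}, almost surely
$\zeta_n\le y_{j(n)}$ for all large $n$. We also get
\[
\E(\zeta_i^j\mid\mathcal F_{i-1-\ell_j})\le C2^{-c_1j}\vartheta_{j+1},
\qquad\text{where }\zeta_i^j=\zeta_i{\bf1}_{\{y_j<\zeta_i\le y_{j+1}\}}.
\]

Let $E_{j,n}$ be the event $\sum_{i\le n}\zeta_i^j>n\vartheta_{j+1}/j^2$.
Markov's inequality gives $P(E_{j,n})\le Cj^22^{-c_1j}$. On the other hand, the
variables $\zeta_i^j-\E(\zeta_i^j\mid\mathcal F_{i-1-\ell_j})$ are orthogonal
when their indices differ by more than $\ell_j$, and their second moments are at
most $y_{j+1}\vartheta_{j+1}=2^{j+1}\vartheta_{j+1}^2$. For large $j$,
Chebyshev's inequality therefore gives $P(E_{j,n})\le Cj^42^{3j/2}/n$. Let $n$
run over the powers of two, and use the first bound for $n\le4^j$ and the second
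for $n>4^j$. The sum over $n$ is at most $Cj^32^{-c_1j}+Cj^42^{-j/2}$, which is
summable in $j$. Hence there is almost surely a $j_0$ such that
\[
\sum_{i\le n}\zeta_i^j\le2n\vartheta_{j+1}/j^2\qquad
\text{for all }j\ge j_0\text{ and all }n.
\]
For every $j_1\ge j_0$ it follows that
\[
\sum_{i\le n}\zeta_i\le O(1)+ny_{j_1}+2n\vartheta_{j(n)}\sum_{j\ge j_1}j^{-2}.
\]
Divide by $N_n$, use \eqref{envelope}, and let $n\to\infty$ and then
$j_1\to\infty$. This proves the first claim.

\emph{The incomplete block.} Fix an integer $K\ge1$. For large $n$ write
$j=j(n)$ and $N'=N_{n-\ell_j}$, and consider the levels
\[
k_i=\min\{L_{n+1},\lfloor iN'/K\rfloor\},\qquad i=0,\dots,K^2.
\]
The variables $L_{n+1}$, $G_{n-\ell_j}$ and $g_{n+1,k_i}$ are jointly
independent of the pairs with indices $n-\ell_j+1,\dots,n$. Since
$P(L_{n+1}>y_j)\le2^{-j}$, it follows from \eqref{tail} and \eqref{summable}
that almost surely, for all large $n$, either $L_{n+1}\le y_j$, or
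\[
N_n-N'\le y_j\qquad\text{and}\qquad\kappa(G_n,g_{n+1,k_i})\le C_1y_j
\text{ for all }i.
\]
We now apply \eqref{lip}. In the first case $\kappa(G_n,g_{n+1,k})\le by_j$ for
all $k$. In the second case this quantity is at most $C_1y_j+b(N_n/K+1)$ if
$k\le KN'$, and at most $bN_n\le b(y_j+k/K)$ if $k>KN'$. By \eqref{envelope},
$y_j=o(N_n)$. So the upper limit in the second claim is at most $b/K$, and $K$
was arbitrary.
\end{proof}

\section{Dimensions of random code tree fractals}\label{dimension}

Recall that $\beta_0=\sup\{s\in[0,D]\mid\E\,U(Y_s(B_1))<\infty\}$. The first
line of the formula below is due to \cite{JJWW} and is included for comparison.

\begin{theorem}\label{main}
Let $\overline\sigma<\frac12$, and let the blocks be independent, identically
distributed, and strongly irreducible or conformal. Then almost surely, for
$\Leb$-almost all $\ba$,
\[
\dimH(A_\ba^\omega)=\begin{cases}\alpha_0,&\text{if }\E N_1<\infty,\\
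\beta_0,&\text{if }\E N_1=\infty.\end{cases}
\]
If $\E N_1=\infty$, then almost surely $\dimH(A_\ba^\omega)\le\beta_0$ for every
$\ba$. This bound requires neither $\overline\sigma<\frac12$ nor any
irreducibility.
\end{theorem}

\begin{proof}
Let $\E N_1=\infty$. By Theorem~\ref{known}, it suffices to compare $d^\omega$
with $\beta_0$.

Let $\beta_0<s\le D$. Cover $\Sigma^\omega$ by following each word of length
$N_n$ with a minimizing cut of $B_{n+1}$. The sum of $\Phi^s$ over this cover is
at most $M^{N_n}e^{-Y_s(B_{n+1})}$. By Lemma~\ref{dichotomy}(b), this tends to
zero along a subsequence almost surely. Hence $\mathcal M^s=0$, and
$d^\omega\le\beta_0$ follows.

Let $0<s'<s<\beta_0$. Take the measures $\nu_B$ of Lemma~\ref{flow} for the
exponent $s$, and let $\mu$ be the product of the $\nu_{B_n}$ on
$\Sigma^\omega$. Given the blocks, $\mu$ is the law of the path
$\bi=u_1u_2\cdots$ of section~\ref{random}. For $l=N_n+k$ with
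$0\le k<L_{n+1}$, we have
\[
\mu[\bi_l]\le2^{n+1}\exp\Bigl(\sum_{i\le n+1}Y_s(B_i)\Bigr)\,
\Phi^s(g_1)\cdots\Phi^s(g_n)\,\Phi^s(g_{n+1,k}).
\]
The first two factors are $e^{o(l)}$ by Lemma~\ref{dichotomy}(a). The product of
the others is at most $e^{o(l)}\Phi^s(T_{\bi_l})$ by
Proposition~\ref{nocancel}. Moreover,
$\Phi^s(T_{\bi_l})\le\overline\sigma^{(s-s')l}\Phi^{s'}(T_{\bi_l})$. By Fubini's
theorem, for almost every $\omega$ there are thus a set of positive
$\mu$-measure and an $l_0$ such that $\mu[\bi_l]\le\Phi^{s'}(T_{\bi_l})$ for all
$\bi$ in this set and all $l\ge l_0$. Therefore $\mathcal M^{s'}>0$, and so
$d^\omega\ge\beta_0$.
\end{proof}

The dimension may be decided by blocks which make up a vanishing proportion of
the long ones.

\begin{example}
Take two systems of similarities with ratios below $\frac12$ and similarity
dimensions $d_1<d_2\le D$. A block of type $i$ uses the $i$th system at all its
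vertices. For such a block $Y_s=0$ if $s\le d_i$, and $Y_s$ is a positive
multiple of the length if $s>d_i$. Let the probability of length $k$ and type
$2$ be comparable to $k^{-3/2}$, and that of length $k$ and type $1$ to
$k^{-3/2}(\log(k+1))^{-\theta}$, where $\theta>0$. Then $U(y)$ is comparable to
$\sqrt y$ for $y\ge1$. The typical dimension is $d_1$ if $\theta\le1$ and $d_2$
if $\theta>1$.
\end{example}

Next we show that the pressure formula can fail for every neck distribution with
infinite mean, even when the pressure exists.

\begin{example}\label{zero}
Let $f_1$ and $f_2$ be similarities with ratio $\frac13$. Consider the tree of
those words in $\{1,2\}$ in which, if the first $2$ is in position $j$, there is
no $2$ after position $2j$. It is a code tree for the systems $\{f_1\}$ and
$\{f_1,f_2\}$. The block of length $L$ is its truncation at level $L$, and $L$
has any given distribution with infinite mean.

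The number of words of length $k$ in this tree is
$1+\sum_{j=1}^k2^{\min\{j,k-j\}}$, which lies between $2^{(k-1)/2}$ and
$C2^{k/2}$. Since $n=o(N_n)$, the pressure exists almost surely and equals
$\frac12\log2-s\log3$. Its zero is $\log2/\log9$.

Given $s>0$, choose $0<\delta<1$ with $4^\delta<3^s$ and put
$j=\lceil\delta L\rceil$. The word $1^j$ and the words of length $L$ with a $2$
among their first $j$ letters form a cut, whose sum is at most
$3^{-sj}+4^j3^{-sL}$. Hence $Y_s\ge cL-C$, and Lemma~\ref{dichotomy}(c) gives
$\beta_0=0$. So almost surely $\dimH(A_\ba^\omega)=0$ for every $\ba$.
\end{example}

In \cite[Theorem 5.1]{JJKKSS} it is assumed that $D=2$ and that, with positive
probability, there is no $v\ne0$ for which the vectors $T_wv$,
$w\in\partial B_1$, are all parallel. The following example shows that this does
not suffice in Theorem~\ref{main}.

\begin{example}\label{axes}
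Again let $L$ have any distribution with infinite mean. For a given $L$, put
$z(x)=x\cos\log(x/L)$ and $z(0)=0$, and let
\[
H_k=e^{-3k}\diag\bigl(e^{-z(k)^+},e^{-z(k)^-}\bigr),\qquad0\le k\le L.
\]
Let $R$ be a rotation. The block of length $L$ is a full binary tree in which
all edges ending at level $k$ have linear part $H_{k-1}^{-1}H_k$, except that
the second edge at the root has linear part $RH_1$. As $|z'|\le\sqrt2$, we may
take $\underline\sigma=e^{-3-\sqrt2}$ and
$\overline\sigma=e^{-3+\sqrt2}<\frac12$. For every word $w$ of the block, $T_w$
is $H_{|w|}$ or $RH_{|w|}$, so its singular values do not depend on $R$. Since
$\|T_w\|=e^{-3|w|}$, we have $\beta_0=\frac13\log2$. If the angle of $R$ is an
irrational multiple of $\pi$, the blocks are strongly irreducible, and $\beta_0$
is the typical dimension.

Now let the angle be $\pi/2$. Every block is non-parallel, because $H_Lv$ is
perpendicular to $RH_Lv$. By Lemma~\ref{dichotomy}, there are almost surely
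infinitely many $n$ with $L_{n+1}\ge1000N$, where $N=N_n\ge2$. For such $n$,
since $\log1000>2\pi$, the function $z$ of $B_{n+1}$ satisfies
$\pm z(k_\pm)\ge N/2$ at some integers $k_\pm\in[N,1000N]$.

Let $|u|=N$, and let $Q$ be $T_u$ or $T_uR$. The columns of $Q$ are orthogonal,
their lengths are at most $e^{-3N}$, and $|\det Q|=e^{-7N}$. So one column has
length at most $e^{-3N-N/2}$. For one of the two values $k=k_\pm$, the matrix
$H_k$ multiplies the other column by at most $e^{-3k-N/2}$. Consequently every
path has a prefix $w$, of length $N+k_+$ or $N+k_-$, with
\[
\|T_w\|\le e^{-3|w|-N/2}\le e^{-(3+1/2002)|w|}.
\]
Covering with these prefixes gives $d^\omega\le\log2/(3+1/2002)<\beta_0$.
\end{example}

\begin{remark}
(a) By Example~\ref{axes}, no formula involving only the singular values within
one block can cover all systems with $\E N_1=\infty$. In the plane, the systems
left out of Theorem~\ref{main} are those whose block products preserve a line or
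a pair of lines. Indeed, a group permuting a finite set of at least three lines
has finite image in $PGL_2(\R)$, and is therefore conformal. For the systems
left out we have only the upper bound.

(b) Independence cannot be replaced by ergodicity. In Example~\ref{zero}, let
the lengths form the stationary Markov chain which moves from $k$ to $k+1$ with
probability $k^2/(k+1)^2$, and to $1$ otherwise. Its stationary law is
proportional to $k^{-2}$, so the mean is infinite and $\beta_0=0$. However,
$L_{n+1}=O(\sqrt{N_n})$ almost surely. The product $\mu$ of the uniform measures
on the sets $\partial B_n$ then satisfies $\mu[\bi_l]\le2^{-l/2+o(l)}$, and so
$d^\omega\ge\log2/\log9$.

(c) We have not determined the packing and box dimensions when $\E N_1=\infty$.
\end{remark}

\section{Hausdorff measures of random code tree fractals}\label{measures}

We now turn to $\E N_1^2<\infty$. We use the following probabilistic form of the
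Falconer--Sloan condition; compare \cite{JJLS}.

\begin{itemize}
\item[(FS)] For some $n_0$ the following holds with positive probability. For
every $1\le m\le D$ and all non-zero $v,y\in\wedge^{m-1}\R^D$ and
$v',y'\in\wedge^m\R^D$, there is a word $w$ of length $N_{n_0}$ with
$\langle T_wv,y\rangle\ne0$ and $\langle T_wv',y'\rangle\ne0$.
\end{itemize}

For $D=2$ and $n_0=1$, this is exactly the non-parallelism assumed in
\cite[Theorem 5.1]{JJKKSS}.

\begin{theorem}\label{gauge}
Let $\overline\sigma<\frac12$ and $\E N_1^2<\infty$. Assume that {\rm(FS)} holds
or that all maps are similarities. Suppose that $p(s)=0$ for some $0<s\le D$,
and let $\chi=-p'(s-)>0$. There is a constant $0\le\varsigma<\infty$ such that,
almost surely,
\begin{itemize}
\item[(i)] $\liminf_{k\to\infty}\log S(k,s)/\psi(k)=-\varsigma$,
\item[(ii)] $\mathcal H^{h_{s,\gamma}}(A_\ba^\omega)=0$ for every $\ba$, if
$0\le\gamma<\varsigma/\sqrt\chi$,
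\item[(iii)] $\mathcal H^{h_{s,\gamma}}(A_\ba^\omega)=\infty$ for $\Leb$-almost
all $\ba$, if $\gamma>\varsigma/\sqrt\chi$.
\end{itemize}
Moreover, $\varsigma>0$ if and only if $P(S(N_n,s)<1)>0$ for some $n$.
\end{theorem}

In particular, in the latter case the Hausdorff measure in the critical
dimension $s=\alpha_0$ vanishes for all translations.

\begin{proof}
Let $m-1<s\le m$. The pressure is convex on $[m-1,m]$, so $\chi$ exists. The
proof has five steps.

\emph{Step 1: merging blocks.} Under (FS), divide the blocks into consecutive
batches of $n_0$. By compactness of the unit spheres, there are $\delta>0$ and
$L^*$ such that a batch is good with positive probability, in the following
sense. Its length is at most $L^*$, and for all invertible $Q,Q'$ it contains a
word $w$ of full length with $\Phi^q(QT_wQ')\ge\delta\Phi^q(Q)\Phi^q(Q')$ for
$q=m-1$ and $q=m$. Keep as necks only the ends of the good batches. This does
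not change $\omega$. The new blocks are independent and identically distributed,
and their lengths have finite variance, since each consists of a geometric
number of batches. From now on $B_n$, $L_n$ and $N_n$ refer to the new blocks,
and $\bar L=\E L_1$.

By \eqref{basic}, for each $n$ and all invertible $Q,Q'$ there is
$w\in\partial B_n$ with
\begin{equation}\label{link}
\Phi^q(QT_wQ')\ge e^{-CL_n}\Phi^q(Q)\Phi^q(Q')\qquad\text{for all }q\in[m-1,m].
\end{equation}
For similarities this holds without merging.

For an interval $I$ of indices, let $L(I)=\sum_{i\in I}L_i$ and
$X(I,q)=\log\sum_w\Phi^q(T_w)$, where $w$ runs over the words of full length in
the concatenation of the blocks in $I$. Write $X(I)=X(I,s)$. Let $I'$ follow $I$
immediately, and let $e$ be the last index of $I$ or the first of $I'$. Applying
\eqref{link} to $B_e$ gives
\begin{equation}\label{defect}
0\le X(I,q)+X(I',q)-X(I\cup I',q)\le C_2L_e.
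\end{equation}
By Kingman's theorem, $\E X([1,n],q)/n\to\bar Lp(q)$. Thus \eqref{defect} and
Fekete's lemma yield
\begin{equation}\label{mean}
|I|\bar Lp(q)\le\E X(I,q)\le|I|\bar Lp(q)+C.
\end{equation}

Partition the indices into \emph{groups} as follows. The first group is $\{1\}$,
and for $k\ge0$ the interval $(4^k,4^{k+1}]$ is divided into $3\cdot2^k$ groups
of size $2^k$. Let $\mathcal N$ be the set of right endpoints of the groups.
There are $O(\sqrt n)$ groups in $[1,n]$, each of size $O(\sqrt n)$. The
Hsu--Robbins theorem \cite{HR} gives $\sum_nP(N_n>2\bar Ln)<\infty$, and hence
$\sum_k2^kP(N_{2^k}>4\bar L2^k)<\infty$. So almost surely
\begin{equation}\label{lengths}
L(I)\le4\bar L|I|\qquad\text{for all but finitely many groups }I.
\end{equation}
For $n\in\mathcal N$, let $R_n$ be the sum of $X(I)$ over the groups in $[1,n]$.
Then $\log S(N_n,s)\le R_n$, and $\E R_n=O(\sqrt n)$ by \eqref{mean}.

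\emph{Step 2: the law of the iterated logarithm.} Put
$\varsigma_l^2=2^{-l}\Var X([1,2^l])$. We claim that $\varsigma_l$ has a finite
limit $\tilde\varsigma$ and that almost surely
\begin{equation}\label{lil}
\liminf_{n\in\mathcal N}R_n/\psi(n)=-\tilde\varsigma.
\end{equation}
For a dyadic interval $I$ with halves $I'$ and $I''$, let
$\Delta(I)=X(I')+X(I'')-X(I)$. By \eqref{defect}, these variables are bounded in
$L^2$. Let $W_l(n)$ be the sum of $X(I)-\E X(I)$, and $V_l(n)$ the sum of
$\Delta(I)-\E\Delta(I)$, over the dyadic intervals of size $2^l$ contained in
$(4^l,n]$. Both are sums of independent identically distributed variables. For
$n\in\mathcal N$ with $n\ge4^l$,
\[
R_n-\E R_n=R_{4^l}-\E R_{4^l}+W_l(n)-\sum_{j>l}V_j(n).
\]
By \eqref{lengths}, $W_l$ varies by $O(\sqrt n)$ between consecutive points of
$\mathcal N$. So the Hartman--Wintner theorem gives
$\liminf_{n\in\mathcal N}W_l(n)/\psi(n)=-\varsigma_l$.

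The maximal form of that theorem \cite{Pi} states that
$\E\sup_k|\xi_1+\dots+\xi_k|/\psi(k)\le C\|\xi_1\|_2$ for independent centred
identically distributed $\xi_i$, with an absolute constant $C$. Hence
$\E\sup_n|V_j(n)|/\psi(n)\le C2^{-j/2}$. Therefore, almost surely,
\[
\Bigl|\liminf_{n\in\mathcal N}\frac{R_n}{\psi(n)}+\varsigma_l\Bigr|
\le\sum_{j>l}\sup_n\frac{|V_j(n)|}{\psi(n)}\longrightarrow0
\qquad\text{as }l\to\infty.
\]
This proves the claim. Put $\varsigma=\tilde\varsigma/\sqrt{\bar L}$. Since
$N_n/n\to\bar L$, the lower limit in (i) is at most $-\varsigma$.

\emph{Step 3: proof of {\rm(ii)}.} The part of $A_\ba^\omega$ coded by $[w]$
lies in the image of a fixed ball under $f_w$. It can be covered by
$C\Phi^{m-1}(T_w)\sigma_m(T_w)^{1-m}$ sets of diameter $\sigma_m(T_w)$. So it
suffices to show that
\[
\liminf_{k\to\infty}\sum_{|w|=k}\Phi^s(T_w)e^{\gamma\psi(t(w))}=0.
\]
Choose $\chi'>\chi$ with $\gamma\sqrt{\chi'}<\varsigma$, and then
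$0<\tau<s-m+1$ with $p(s-\tau)<\tau\chi'$. The words with $t(w)\le\chi'k$
contribute at most $S(k,s)e^{\gamma\psi(\chi'k)}$, which tends to zero along a
subsequence by Step 2. The other words contribute at most
$S(k,s-\tau)e^{-\tau\chi'k+o(k)}$, which tends to zero.

\emph{Step 4: proof of {\rm(i)} and {\rm(iii)}.} Fix a large $K$. For a group
$I$, let $e(I)$ be its first index, let $I^\circ=I\setminus\{e(I)\}$, and put
$\tau_I=\min\{K/|I|,s-m+1\}$. Independently for each group, choose a word $u_I$
of full length in the blocks of $I^\circ$ according to
\[
\nu_I(u)=\Phi^{s-\tau_I}(T_u)\,e^{-X(I^\circ,s-\tau_I)}.
\]
Going through the groups in order, insert before $u_I$ the first word of
$\partial B_{e(I)}$ which satisfies \eqref{link} with $Q$ the product
constructed so far and $Q'=T_{u_I}$. Let $\mu$ be the law of the resulting path
$\bi$, given the blocks.

By the law of large numbers, the sum of $L_{e(I)}$ over the groups in $[1,n]$ is
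$O(\sqrt n)$ almost surely. By \eqref{lengths}, so is the sum of $\tau_IL(I)$.
Also,
\[
\nu_I(u)\le\Phi^s(T_u)\exp\bigl(-X(I)+L_{e(I)}\log M+b\tau_IL(I)\bigr).
\]
Given $l$, let $n$ be the largest element of $\mathcal N$ with $N_n\le l$. Then
$l-N_n=O(\sqrt n)$. Multiplying over the groups in $[1,n]$ and using
\eqref{link} and \eqref{basic}, we obtain, uniformly in $\bi$,
\begin{equation}\label{gibbs}
\mu[\bi_l]\le\Phi^s(T_{\bi_l})\,e^{-R_n+O(\sqrt n)}.
\end{equation}
Summing over the words of length $l$ gives $\log S(l,s)\ge R_n-O(\sqrt n)$. By
\eqref{lil}, this completes the proof of (i).

Put $\xi_I=-\log\sigma_m(T_{u_I})$. Since $\sigma_m=\Phi^m/\Phi^{m-1}$,
submultiplicativity of $\Phi^m$ and \eqref{link} for $q=m-1$ give
\[
t(\bi_l)\ge\sum_{I\subset[1,n]}\xi_I-O(\sqrt n).
\]
The function $q\mapsto X(I^\circ,q)$ is convex on $[m-1,m]$, and its derivative
at $s-\tau_I$ is minus the $\nu_I$-mean of $\xi_I$. By \eqref{mean} and the
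inequality $p(s-\tau)\ge\chi\tau$, all large groups satisfy
\[
\E\xi_I\ge\frac{\E X(I^\circ,s-\tau_I)-\E X(I^\circ,s)}{\tau_I}
\ge(|I|-1)\bar L\chi-\frac{C|I|}K.
\]
The $\xi_I$ are independent, and $\E\xi_I^2\le C|I|^2$. Since
$\sum_I|I|^2/(\max I)^2<\infty$, Kolmogorov's strong law applies. Hence almost
surely, for $\mu$-almost every $\bi$,
\[
t(\bi_l)\ge(\bar L\chi-C/K-o(1))\,n.
\]
Given $\gamma>\varsigma/\sqrt\chi$, choose $K$ so large that
$\gamma\sqrt{\bar L\chi-C/K}>\tilde\varsigma$. Then \eqref{gibbs} and
\eqref{lil} imply \eqref{frostman}. Applying Proposition~\ref{energy} to a
sequence of values $\gamma\downarrow\varsigma/\sqrt\chi$ proves (iii).

\emph{Step 5: positivity of $\varsigma$.} If almost surely $S(\cdot,s)\ge1$ at
all the original necks, then $X(I)\ge0$ almost surely for every $I$. So
$\varsigma=0$ by \eqref{lil}.

Conversely, suppose that $S(\cdot,s)\le\theta<1$ at some original neck with
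positive probability. Repeat this event $jn_0$ times and follow it by a good
batch; for similarities, simply repeat it. By submultiplicativity and
independence, we find for large $j$ an integer $k$ such that
$P(X([1,k])\le-2C_2\bar L-1)>0$. Also $P(X([1,k])\ge0)>0$ by \eqref{mean}.

Let $I\subset[2,n-1]$ have size $k$, and apply \eqref{defect} with the two
blocks adjacent to $I$. The conditional expectation of $X([1,n])$ given the
blocks in $I$ equals a constant plus $X(I)$ plus a term in $[-2C_2\bar L,0]$.
Its variance is therefore at least some $c>0$ independent of $n$ and $I$. For
disjoint intervals $I$ these conditional expectations are independent, so
Bessel's inequality gives $\Var X([1,n])\ge c\lfloor(n-2)/k\rfloor$. Hence
$\tilde\varsigma>0$.
\end{proof}

\begin{remark}
Theorem~\ref{gauge} leaves open the value $\gamma=\varsigma/\sqrt\chi$ itself.
We also have no analogue of it when $N_1$ has finite mean and infinite variance.
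\end{remark}

\end{document}
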